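\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\g}{\mathrm{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Lm}{\Lambda^{(m)}}

\begin{document}

\title[A cyclic vector proof of the elliptic Verlinde formula]
{Elliptic Pieri operators, a cyclic vector, and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen and G\"orbe deformed the $\widehat{\mathfrak{su}}(n)_m$ Wess-Zumino-Witten
fusion ring by means of eigenpolynomials of the elliptic Ruijsenaars operators, and
obtained a Verlinde formula for its structure constants. We give a short self-contained
proof of their theorems. The Pieri coefficients define commuting operators for which the
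empty partition is a cyclic vector. The eigenpolynomials are the preimages of the standard
basis, the fusion ideal is the annihilator of the cyclic vector at level $m$, and the
$S$-matrix is a rescaled transition matrix between two orthonormal bases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The fusion rules of the $\widehat{\mathfrak{su}}(n)_m$ Wess-Zumino-Witten model describe
the multiplication of Schur polynomials in a finite-dimensional quotient of the ring of
symmetric polynomials \cite{gep,goo-wen}. This multiplication is diagonalized by the
modular $S$-matrix, which is the content of the Verlinde formula. Analogous quotients
exist for the Hall-Littlewood polynomials \cite{kor} and for the Macdonald polynomials
\cite{aga-sha,kir}.

An elliptic version is due to van Diejen and G\"orbe \cite{DG}. Their main result is the
Verlinde formula \cite[Theorem 5.8]{DG}. It rests on three further theorems, which provide
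the joint eigenfunctions of the Ruijsenaars operators on partitions
\cite[Theorem 3.2]{DG} and express the fusion rules through elliptic Littlewood-Richardson
coefficients, first for irrational and then for all positive values of the coupling $\g$
\cite[Theorems 4.4 and 5.7]{DG}. The eigenpolynomials are defined there by a recurrence
that consists of some of the Pieri rules. Their triangularity, the remaining Pieri rules,
and a basis of the fusion ideal are obtained by three lexicographic inductions. The
spectral theory at level $m$, which involves a fourth such induction, is imported from the
companion paper \cite{DGb}. The spectrum is then matched with the zero locus of the ideal,
and rational $\g$ is reached with the help of analytic perturbation theory.

In this note all four theorems are proved, for the same ranges of the parameters, by
reversing the order of the construction. We let the Pieri coefficients define operators
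$E_1,\ldots,E_n$ on a space with basis $v_\lambda$, and we \emph{define} the polynomial
$P_\lambda$ by
\[
P_\lambda(E_1,\ldots,E_n)\,v_0=v_\lambda .
\]
All Pieri rules then hold at once. At level $m$, the same equation written in an
orthonormal eigenbasis exhibits a unitary matrix. From this matrix one reads off the
simplicity of the spectrum, both orthogonality relations, and the Verlinde formula.
The four lexicographic inductions and the perturbation theory are not needed, and no result
of \cite{DG,DGb} is assumed. Besides linear algebra we use only the classical identity
behind the commutativity theorem of Ruijsenaars \cite{rui}. That theorem is quoted without
proof in \cite{DG}; here the identity is proved in an appendix.

The method has well-known precedents. Commuting matrices with a cyclic vector underlie
Mourrain's criterion for border bases \cite{mou,keh-kre-rob} and Xu's operator approach to
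multivariate orthogonal polynomials \cite{xu1,xu2}. For $n=2$ our spectral argument is the
derivation of Gauss quadrature from a Jacobi matrix \cite{gol-wel}. Korff and Stroppel
realize the undeformed fusion product by letting Schur polynomials in commuting operators
act on basis vectors \cite{kor-str}. From \cite{DG,DGb} we borrow the explicit
coefficients and several observations about them, all verified again below: the gauge
relation, the vanishing and positivity at level $m$, and the adjointness that makes the
spectral theorem available.

Section \ref{sec2} introduces the Pieri operators and shows that they commute.
Section \ref{sec3} constructs the eigenpolynomials (Theorem \ref{eigen:thm}).
Section \ref{sec4} determines the fusion ring, for irrational and for positive $\g$
together (Theorem \ref{fusion:thm}). Section \ref{sec5} identifies it with an algebra of
functions on the spectrum and concludes with the Verlinde formula
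(Theorems \ref{algebra:thm} and \ref{verlinde:thm}).

\section{Pieri operators on partitions}\label{sec2}

\subsection{The elliptic pair weight}
For $\alpha\in\mathbb{R}\setminus\{0\}$ and $-1<p<1$, let
\begin{equation}\label{theta}
[z]=\frac{2}{\alpha}\sin\Bigl(\frac{\alpha z}{2}\Bigr)
\prod_{l\geq 1}\frac{1-2p^{2l}\cos(\alpha z)+p^{4l}}{(1-p^{2l})^2},
\qquad [z]_k=\prod_{0\leq l<k}[z+l].
\end{equation}
The function $[z]$ is odd and entire, and its set of real zeros is
$\frac{2\pi}{\alpha}\mathbb{Z}$. If $p\neq0$, it is a Gaussian times the Weierstrass sigma
function of a period lattice $\Omega$ \cite[\S 23.6(i)]{nist}. Given $\g\in\mathbb{R}$, put
\begin{equation}\label{w}
b(z)=\frac{[z+\g]}{[z]},\qquad
w(z)=b(z-1)\,b(-z)=\frac{[z-1+\g]\,[z-\g]}{[z-1]\,[z]} .
\end{equation}
Clearly $w(1-z)=w(z)$. The following identity goes back to \cite{rui} and is proved in
Appendix \ref{app}.

\begin{lemma}[Ruijsenaars' Identity]\label{rui:lem}
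Let $p\neq0$ and $[2]\neq0$. The meromorphic functions
\[
F_r(x_1,\ldots,x_N)=\sum_{\substack{I\subset\{1,\ldots,N\}\\ |I|=r}}\
\prod_{i\in I,\ j\notin I}w(x_j-x_i)\qquad(N\geq0,\ r\in\mathbb{Z})
\]
satisfy $F_r=F_{N-r}$.
\end{lemma}

\subsection{Commutativity}
Fix $n\geq2$ and let
$\Lambda=\{\lambda\in\mathbb{Z}^n\mid\lambda_1\geq\cdots\geq\lambda_n\geq0\}$.
We denote by $1^r$ the partition with $r$ parts equal to $1$, and we set
\[
|\lambda|=\lambda_1+\cdots+\lambda_n,\quad
\lambda_{jk}=\lambda_j-\lambda_k,\quad
d_\lambda=\lambda_1-\lambda_n,\quad
\underline{\lambda}=\lambda-\lambda_n1^n .
\]
The symbols $\subset$ and $\preceq$ stand for inclusion of partitions and for the dominance
order on partitions of equal size. We write $\lambda\to_r\nu$ if
$\nu-\lambda\in\{0,1\}^n$ and $|\nu|=|\lambda|+r$. Products over $j<k$ run over
$1\leq j<k\leq n$.

In Sections \ref{sec2} and \ref{sec3} we assume that
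\begin{equation}\label{regular}
\boxed{[l+j\g]\neq0\quad\text{for all integers } l\geq0 \text{ and } 1\leq j<n.}
\end{equation}
For $\lambda\to_r\nu$, the Pieri coefficient of \cite{DG} takes the form
\begin{equation}\label{psi}
\psi'_{\nu/\lambda}=\prod_{\substack{j<k\\ \nu_{jk}<\lambda_{jk}}}w_{jk}(\lambda_{jk}),
\qquad\text{where}\quad w_{jk}(l)=w\bigl(l+(k-j)\g\bigr).
\end{equation}
Thus a difference $\lambda_{jk}$ contributes the weight $w_{jk}(l)$ when it steps down from
$l$ to $l-1$, and the weight $1$ otherwise. If $\lambda,\nu\in\Lambda$, only values
$1\leq l\leq d_\lambda$ occur, and these weights are finite by Eq. \eqref{regular}.

Let $V$ be the real vector space with basis $v_\lambda$, $\lambda\in\Lambda$. The
\emph{Pieri operators} on $V$ are
\begin{equation}\label{E}
E_rv_\lambda=\sum_{\lambda\to_r\nu}\psi'_{\nu/\lambda}\,v_\nu\qquad(r=1,\ldots,n).
\end{equation}
Sums of this kind are always over $\nu\in\Lambda$.

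\begin{proposition}[Commutativity]\label{commute:prp}
The operators $E_1,\ldots,E_n$ commute.
\end{proposition}

\begin{proof}
Each matrix entry of $E_sE_r$ is a polynomial in finitely many $w_{jk}(l)$ with $l\geq1$.
By continuity in $(\alpha,\g,p)$ we may therefore assume that $p\neq0$, that $[2]\neq0$,
and that Eq. \eqref{regular} holds for all $l\in\mathbb{Z}$. Then Eq. \eqref{psi} makes
sense on all of $\mathbb{Z}^n$.

The coefficient of $v_\kappa$ in $E_sE_rv_\lambda$ is the sum of
$\psi'_{\nu/\lambda}\psi'_{\kappa/\nu}$ over $\lambda\to_r\nu\to_s\kappa$. We may let $\nu$
range over $\mathbb{Z}^n$ here. Indeed, if $\nu\notin\Lambda$, then some $\lambda_{j,j+1}$
steps down from $0$, and $\psi'_{\nu/\lambda}$ contains the factor $w(\g)=0$. We may also
suppose that $\kappa-\lambda\in\{0,1,2\}^n$ and $|\kappa|=|\lambda|+r+s$. Let $K$ and $L$
be the sets of indices $j$ at which $\kappa_j-\lambda_j$ equals $2$ and $1$, respectively.
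Then $\nu-\lambda$ is the indicator vector of $K\cup I$, where $I$ is any subset of $L$
with $r-|K|$ elements.

Put $x_j=\lambda_j-j\g$, and follow a pair $j<k$ along the sequence
$\lambda_{jk},\nu_{jk},\kappa_{jk}$. There are three cases.
\begin{itemize}
\item If $k\in I$ and $j\in L\setminus I$, the sequence steps down and then up. Its weight
is $w(x_j-x_k)$.
\item If $j\in I$ and $k\in L\setminus I$, it steps up and then down. Its weight is
$w(x_j-x_k+1)=w(x_k-x_j)$.
\item Otherwise it is monotone, with weight
$C_{jk}=\prod_{\kappa_{jk}<l\leq\lambda_{jk}}w_{jk}(l)$.
\end{itemize}
In the first two cases the product $C_{jk}$ is empty. Hence the coefficient equals
\[
F_{r-|K|}\bigl((x_j)_{j\in L}\bigr)\prod_{j<k}C_{jk}.
\]
The $C_{jk}$ depend only on $\lambda$ and $\kappa$, and $(r-|K|)+(s-|K|)=|L|$. By
Lemma \ref{rui:lem}, the coefficient is unchanged when $r$ and $s$ are interchanged.
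\end{proof}

\section{Eigenpolynomials from a cyclic vector}\label{sec3}

\subsection{Pieri rule and Littlewood-Richardson coefficients}
Write $\mathbb{R}[\be]=\mathbb{R}[\e_1,\ldots,\e_n]$. By Proposition \ref{commute:prp} we
can substitute $E=(E_1,\ldots,E_n)$ in any $f\in\mathbb{R}[\be]$.

\begin{proposition}[Cyclic Vector]\label{cyclic:prp}
The map $\Phi:\mathbb{R}[\be]\to V$, $f\mapsto f(E)v_0$, is bijective. The basis
$P_\lambda=\Phi^{-1}(v_\lambda)$, $\lambda\in\Lambda$, satisfies $P_0=1$, $P_{1^r}=\e_r$,
and
\begin{equation}\label{pieri}
\e_rP_\lambda=\sum_{\lambda\to_r\nu}\psi'_{\nu/\lambda}P_\nu
\qquad(\lambda\in\Lambda,\ 1\leq r\leq n).
\end{equation}
\end{proposition}

\begin{proof}
The vector $E_rv_\lambda$ is $v_{\lambda+1^r}$ plus a combination of $v_\nu$ with
$\nu\prec\lambda+1^r$, and adding $1^r$ preserves dominance. So $\Phi$ sends the monomial
$\e_\mu=\prod_r\e_r^{\mu_r-\mu_{r+1}}$ (with $\mu_{n+1}=0$) to $v_\mu$ plus a combination
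of $v_\nu$ with $\nu\prec\mu$. The $\e_\mu$, $\mu\in\Lambda$, are all the monomials, so
$\Phi$ is unitriangular with finite blocks and hence bijective. Since
$\Phi(\e_rf)=E_r\Phi(f)$, applying $\Phi^{-1}$ to Eq. \eqref{E} gives Eq. \eqref{pieri}.
Finally, $\Phi(1)=v_0$ and $\Phi(\e_r)=v_{1^r}$.
\end{proof}

For $\mu\neq0$, let $r$ be the least index with $\mu_r>\mu_{r+1}$ and let
$\lambda=\mu-1^r$. Then Eq. \eqref{pieri} reads
\begin{equation}\label{rec}
P_\mu=\e_rP_\lambda-\sum_{\lambda\to_r\nu,\ \nu\neq\mu}\psi'_{\nu/\lambda}P_\nu .
\end{equation}
This is the recurrence that serves as the definition in \cite{DG}. It has only one solution
with $P_0=1$, because $|\lambda|<|\mu|$ and $\nu\prec\mu$. Our polynomials are therefore
those of \cite{DG}.

The \emph{elliptic Littlewood-Richardson coefficients} are defined by
$P_\lambda P_\mu=\sum_\nu c^\nu_{\lambda,\mu}P_\nu$. Applying $\Phi$, we find
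\begin{equation}\label{LR}
P_\mu(E)\,v_\lambda=\sum_{\nu\in\Lambda}c^\nu_{\lambda,\mu}(\alpha,\g;p)\,v_\nu .
\end{equation}
The operator $E_r$ adds $r$ boxes, $P_\mu$ contains only monomials $\e_\kappa$ with
$|\kappa|=|\mu|$, and $c^\nu_{\lambda,\mu}=c^\nu_{\mu,\lambda}$. Hence
$c^\nu_{\lambda,\mu}=0$ unless
\begin{equation}\label{support}
\lambda\subset\nu,\qquad\mu\subset\nu,\qquad|\nu|=|\lambda|+|\mu| .
\end{equation}

\subsection{Joint eigenfunctions}
The discrete Ruijsenaars operators act on functions $f:\Lambda\to\mathbb{C}$ by
\begin{equation}\label{D}
(D_rf)_\lambda=\sum_{\lambda\to_r\nu}B_{\nu/\lambda}f_\nu,\qquad
B_{\nu/\lambda}=\prod_{j<k}
\frac{[\lambda_{jk}+(k-j+\nu_{jk}-\lambda_{jk})\g]}{[\lambda_{jk}+(k-j)\g]} .
\end{equation}
They are related to the Pieri operators through the constants
\begin{equation}\label{c}
c_\lambda=\prod_{j<k}\frac{[(k-j)\g]_{\lambda_{jk}}}{[(k-j+1)\g]_{\lambda_{jk}}}
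=\prod_{j<k}\ \prod_{0\leq l<\lambda_{jk}}\frac{1}{b(l+(k-j)\g)} .
\end{equation}
Namely, whenever no denominator vanishes,
\begin{equation}\label{gauge}
B_{\nu/\lambda}\,c_\nu/c_\lambda=\psi'_{\nu/\lambda} .
\end{equation}
To check this, let $z=\lambda_{jk}+(k-j)\g$. The pair $j<k$ contributes to the left-hand
side the factor $b(z)/b(z)=1$ if $\lambda_{jk}$ steps up, $b(-z)b(z-1)=w(z)$ if it steps
down, and $1$ if it does not move.

\begin{theorem}[Joint Eigenfunctions]\label{eigen:thm}
Suppose that Eq. \eqref{regular} holds also for $j=n$, and let
$\mathbf{a}\in\mathbb{C}^n$. The solutions of $D_rf=a_rf$ $(r=1,\ldots,n)$ form a
one-dimensional space, spanned by the function
$\varphi(\mathbf{a}):\lambda\mapsto c_\lambda P_\lambda(\mathbf{a})$.
\end{theorem}

\begin{proof}
All $c_\lambda$ are finite and nonzero, so the rule $f_\lambda=c_\lambda\,\ell(P_\lambda)$
identifies functions $f$ on $\Lambda$ with linear functionals $\ell$ on $\mathbb{C}[\be]$.
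By Eqs. \eqref{gauge} and \eqref{pieri}, $(D_rf)_\lambda=c_\lambda\,\ell(\e_rP_\lambda)$.
The eigenvalue equations thus say that $\ell$ vanishes on the ideal
$\langle\e_1-a_1,\ldots,\e_n-a_n\rangle$, that is, that $\ell$ is a multiple of the
evaluation at $\mathbf{a}$.
\end{proof}

\section{The elliptic fusion ring for $\widehat{\mathfrak{su}}(n)_m$}\label{sec4}

\subsection{Truncation}
From here on we fix a level $m\geq1$ and a nome $p\in(-1,1)$, and we take
\begin{equation}\label{level}
\boxed{\alpha=\frac{2\pi}{m+n\g},\quad\text{with $\g$ irrational or $\g>0$}.}
\end{equation}
If $\g$ is irrational, then Eq. \eqref{regular} holds, because $l+j\g$ is not an integer
multiple of $m+n\g$ when $0<j<n$. If $\g>0$, then Eq. \eqref{theta} shows that $[z]>0$ for
$0<z<m+n\g$, so
\begin{equation}\label{positive}
[l+j\g]>0\quad\text{for}\quad 0\leq l\leq m,\quad 0\leq j\leq n,\quad
(l,j)\neq(0,0),(m,n).
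\end{equation}
In particular, the weights $w_{jk}(1),\ldots,w_{jk}(m)$ are positive continuous functions
of $\g>0$.

It follows that $\psi'_{\nu/\lambda}$ is continuous in $\g>0$ if $d_\lambda\leq m$. When
$d_\mu\leq m+1$, the recurrence \eqref{rec} involves only partitions with
$d_\lambda\leq m$ and $d_\nu\leq m+1$. It therefore defines these $P_\mu$ for all $\g>0$,
with coefficients continuous in $\g$.

Let $\Lm=\{\lambda\in\Lambda\mid\lambda_n=0,\ \lambda_1\leq m\}$, and let $V^{(m)}$ be the
span of the $v_\lambda$ with $\lambda\in\Lm$. Define $\pi_m:V\to V^{(m)}$ by
$\pi_m v_\nu=v_{\underline{\nu}}$ if $d_\nu\leq m$ and $\pi_m v_\nu=0$ otherwise. The
\emph{truncated Pieri operators} $A=(A_1,\ldots,A_n)$ on $V^{(m)}$ are
\begin{equation}\label{A}
A_rv_\lambda=\sum_{\lambda\to_r\nu,\ d_\nu\leq m}\psi'_{\nu/\lambda}\,v_{\underline{\nu}}
\qquad(\lambda\in\Lm).
\end{equation}
They too are continuous in $\g>0$, and $A_n$ is the identity.

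\begin{lemma}[Truncation]\label{truncation:lem}
\emph{(i)} For irrational $\g$ one has $\pi_m E_r=A_r\pi_m$.

\emph{(ii)} For every $\g$ in Eq. \eqref{level}, the $A_r$ commute, the Pieri rule
\eqref{pieri} holds when $d_\lambda\leq m$, and
\begin{equation}\label{PA}
P_\mu(A)\,v_0=\pi_m v_\mu\qquad\text{when } d_\mu\leq m+1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{(i)} The two sides agree on $v_\lambda$ if $d_\lambda\leq m$, since
$\psi'_{\nu/\lambda}$ depends only on differences of parts. If $d_\lambda>m$, we must show
that $\psi'_{\nu/\lambda}=0$ whenever $d_\nu\leq m$. In that case $\lambda_{1n}$ steps down
from $m+1$, and the numerator of $w_{1n}(m+1)$ contains the factor $[m+n\g]=0$.

\emph{(ii)} For irrational $\g$ this follows from Propositions \ref{commute:prp} and
\ref{cyclic:prp}, part \emph{(i)}, and the surjectivity of $\pi_m$. All terms in these
identities are continuous in $\g>0$, so they persist for rational $\g>0$.
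\end{proof}

\subsection{Fusion rules}
The \emph{fusion ideal} and the \emph{fusion ring} are
\[
\mathcal{I}=\langle\e_n-1\rangle+
\langle P_\mu\mid\mu\in\Lambda,\ \mu_n=0,\ \mu_1=m+1\rangle,
\qquad\mathcal{R}=\mathbb{R}[\be]/\mathcal{I}.
\]
In \cite{DG} this ring is denoted by $\mathcal{R}^{(n,m)}_0$.

\begin{theorem}[Fusion Ring]\label{fusion:thm}
Let $\g$ be irrational or positive.

\emph{(i)} The ideal $\mathcal{I}$ equals $\{f\in\mathbb{R}[\be]\mid f(A)v_0=0\}$. The
cosets of the $P_\lambda$, $\lambda\in\Lm$, form a basis of $\mathcal{R}$, and
\begin{equation}\label{fpieri}
P_{1^r}P_\lambda\equiv\sum_{\lambda\to_r\nu,\ d_\nu\leq m}
\psi'_{\nu/\lambda}P_{\underline{\nu}}\pmod{\mathcal{I}} .
\end{equation}

\emph{(ii)} For $\lambda,\mu\in\Lm$, write
$P_\lambda P_\mu\equiv\sum_{\kappa\in\Lm}N^\kappa_{\lambda,\mu}P_\kappa\pmod{\mathcal{I}}$.
Then $N^\kappa_{\lambda,\mu}=0$ unless $\kappa=\underline{\nu}$ for a (necessarily unique)
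$\nu\in\Lambda$ satisfying Eq. \eqref{support}. In that case
\begin{equation}\label{N}
N^\kappa_{\lambda,\mu}=
\begin{cases}
c^\nu_{\lambda,\mu}\bigl(\tfrac{2\pi}{m+n\g},\g;p\bigr)
&\text{if $\g$ is irrational},\\[1ex]
\displaystyle\lim_{\g'\to\g,\ \g'\notin\mathbb{Q}}
c^\nu_{\lambda,\mu}\bigl(\tfrac{2\pi}{m+n\g'},\g';p\bigr)&\text{if } \g>0 .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\emph{(i)} Consider Eq. \eqref{pieri} for $\lambda\in\Lm$. A term with $d_\nu>m$ has
$\nu_1=m+1$ and $\nu_n=0$, so it lies in $\mathcal{I}$. A term with $d_\nu\leq m$ has
$P_\nu=\e_n^{\nu_n}P_{\underline{\nu}}$, by the Pieri rule for $r=n$. This gives
Eq. \eqref{fpieri}. The cosets of the $P_\lambda$, $\lambda\in\Lm$, therefore span an ideal
of $\mathcal{R}$ that contains $1$, so they span $\mathcal{R}$.

The kernel of $f\mapsto f(A)v_0$ is an ideal, and it contains the generators of
$\mathcal{I}$ by Eq. \eqref{PA} and $A_n=1$. The induced map $\mathcal{R}\to V^{(m)}$ sends
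our spanning set to the basis $v_\lambda$, $\lambda\in\Lm$. Hence the spanning set is a
basis and the map is bijective.

\emph{(ii)} Under this bijection the product formula becomes
$P_\mu(A)v_\lambda=\sum_\kappa N^\kappa_{\lambda,\mu}v_\kappa$. For irrational $\g$, the
left-hand side is $\pi_m P_\mu(E)v_\lambda=\sum_\nu c^\nu_{\lambda,\mu}\,\pi_m v_\nu$ by
Lemma \ref{truncation:lem} and Eq. \eqref{LR}, which proves the claim in this case. The
claim for $\g>0$ follows because $P_\mu(A)v_\lambda$ is continuous in $\g$.
\end{proof}

\section{The Verlinde algebra}\label{sec5}

\subsection{Inner product}
Let $\g>0$ throughout this section. For $\lambda\in\Lm$, put
\begin{align*}
h_\lambda&=\prod_{j<k}\ \prod_{l=1}^{\lambda_{jk}}w_{jk}(l),\\
\Delta_\lambda&=\prod_{j<k}\frac{[\lambda_{jk}+(k-j)\g]}{[(k-j)\g]}\,
\frac{[(k-j+1)\g]_{\lambda_{jk}}}{[1+(k-j-1)\g]_{\lambda_{jk}}} .
\end{align*}
By Eq. \eqref{positive}, all theta factors in $h_\lambda$, $\Delta_\lambda$ and $c_\lambda$
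are positive, as are the denominators of $B_{\nu/\lambda}$. With $a=(k-j)\g$ and
$l=\lambda_{jk}$, the pair $j<k$ contributes
$[a+\g]_l[a+1-\g]_l/([a]_l[a+1]_l)$ to $h_\lambda$. Since $[a]\,[a+1]_l=[a]_l\,[a+l]$,
we get
\begin{equation}\label{h}
1/h_\lambda=c_\lambda^2\Delta_\lambda .
\end{equation}
We give $\mathbb{C}\otimes V^{(m)}$ the Hermitian inner product with
$\langle v_\lambda,v_\mu\rangle=h_\lambda\delta_{\lambda,\mu}$.

\begin{lemma}[Adjoints]\label{adjoint:lem}
For $1\leq r<n$, the adjoint of $A_r$ is $A_{n-r}$.
\end{lemma}

\begin{proof}
Let $\lambda,\kappa\in\Lm$. There is at most one $\theta\in\{0,1\}^n$ with $r$ ones such
that $\kappa\equiv\lambda+\theta$ modulo $\mathbb{Z}1^n$, or equivalently
$\lambda\equiv\kappa+(1^n-\theta)$. If there is none, then
$\langle A_rv_\lambda,v_\kappa\rangle$ and $\langle v_\lambda,A_{n-r}v_\kappa\rangle$ both
vanish. Otherwise they are the two outer members of
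\[
\psi'_{(\lambda+\theta)/\lambda}\,h_\kappa
=\prod_{j<k}\ \prod_{l=1}^{\max(\lambda_{jk},\kappa_{jk})}w_{jk}(l)
=\psi'_{(\kappa+1^n-\theta)/\kappa}\,h_\lambda ,
\]
and both equalities hold pair by pair, by Eq. \eqref{psi}.
\end{proof}

\subsection{Spectrum}
Let $\ell^2(\Lm,\Delta)$ be the space of complex functions on $\Lm$ with the inner product
$\langle f,f'\rangle_\Delta=\sum_\lambda f_\lambda\overline{f'_\lambda}\Delta_\lambda$.
The truncated Ruijsenaars operators act on it by
\[
(D^{(m)}_rf)_\lambda=\sum_{\lambda\to_r\nu,\ d_\nu\leq m}B_{\nu/\lambda}f_{\underline{\nu}}
\qquad(1\leq r<n).
\]
As before, $\varphi(\mathbf{a})$ denotes the function
$\lambda\mapsto c_\lambda P_\lambda(\mathbf{a})$, now on $\Lm$.

By Lemmas \ref{truncation:lem} and \ref{adjoint:lem}, the $A_r$ are commuting normal
operators. They thus admit an orthonormal basis of joint eigenvectors $u_\eta$, which we
label by $\eta\in\Lm$ in any way. Write $A_ru_\eta=\e_{r,\eta}u_\eta$, and put
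\[
\be_\eta=(\e_{1,\eta},\ldots,\e_{n-1,\eta},1),\qquad
\mathbb{E}=\{\be_\eta\mid\eta\in\Lm\},\qquad
\hat\Delta_\eta=\frac{1}{\langle\varphi(\be_\eta),\varphi(\be_\eta)\rangle_\Delta}.
\]
The last quotient makes sense because $\varphi(\be_\eta)$ equals $1$ at $\lambda=0$.

\begin{theorem}[Verlinde Algebra]\label{algebra:thm}
\emph{(i)} The points $\be_\eta$ are distinct. The functions $\varphi(\be_\eta)$ form an
orthogonal basis of $\ell^2(\Lm,\Delta)$, and
$D^{(m)}_r\varphi(\be_\eta)=\e_{r,\eta}\varphi(\be_\eta)$ for $1\leq r<n$.

\emph{(ii)} For $\lambda,\kappa\in\Lm$,
\begin{equation}\label{orth}
\sum_{\eta\in\Lm}P_\lambda(\be_\eta)\overline{P_\kappa(\be_\eta)}\,\hat\Delta_\eta
=\frac{\delta_{\lambda,\kappa}}{c_\kappa^2\Delta_\kappa}.
\end{equation}

\emph{(iii)} The zero locus of $\mathcal{I}$ in $\mathbb{C}^n$ is $\mathbb{E}$, and
restriction to $\mathbb{E}$ is an isomorphism from $\mathbb{C}\otimes\mathcal{R}$ onto the
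Verlinde algebra $\mathcal{F}$ of all complex functions on $\mathbb{E}$. In particular, the
$P_\lambda$, $\lambda\in\Lm$, restrict to a basis of $\mathcal{F}$, with the Pieri rule and
the structure constants $N^\kappa_{\lambda,\mu}$ of Theorem \ref{fusion:thm}.
\end{theorem}

\begin{proof}
Expand $v_0=\sum_\eta t_\eta u_\eta$. Then
\begin{equation}\label{expand}
f(A)\,v_0=\sum_{\eta}t_\eta f(\be_\eta)\,u_\eta\qquad(f\in\mathbb{C}[\be]).
\end{equation}
For $f=P_\lambda$ the left-hand side is $v_\lambda$. Hence
\[
U_{\lambda,\eta}=h_\lambda^{-1/2}P_\lambda(\be_\eta)\,t_\eta\qquad(\lambda,\eta\in\Lm)
\]
is the transition matrix between the orthonormal bases $h_\lambda^{-1/2}v_\lambda$ and
$u_\eta$, so it is unitary. By Eq. \eqref{h}, the orthonormality of its columns says that
\[
t_\eta\overline{t_{\eta'}}\,
\langle\varphi(\be_\eta),\varphi(\be_{\eta'})\rangle_\Delta=\delta_{\eta,\eta'} .
\]
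Thus $|t_\eta|^2=\hat\Delta_\eta\neq0$, the $\varphi(\be_\eta)$ form an orthogonal basis,
and consequently the $\be_\eta$ are distinct. The orthonormality of the rows is
Eq. \eqref{orth}.

As no $t_\eta$ vanishes, Eq. \eqref{expand} shows that $f(A)v_0=0$ if and only if $f$
vanishes on $\mathbb{E}$. By Theorem \ref{fusion:thm}, $\mathbb{C}\otimes\mathcal{I}$ is
therefore the vanishing ideal of the finite set $\mathbb{E}$, which proves \emph{(iii)}.

Finally, evaluate Eq. \eqref{fpieri} at $\be_\eta$ and multiply by $c_\lambda$. By
Eq. \eqref{gauge} and $c_\nu=c_{\underline{\nu}}$, the result is the eigenvalue equation
in \emph{(i)}.
\end{proof}

\subsection{Verlinde formula}

\begin{theorem}[Verlinde Formula]\label{verlinde:thm}
Let $\alpha=\frac{2\pi}{m+n\g}$ with $\g>0$, and let $-1<p<1$. The matrix
$S_{\lambda,\eta}=P_\lambda(\be_\eta)/c_\eta$ $(\lambda,\eta\in\Lm)$ has the inverse
\[
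S^{-1}_{\eta,\kappa}=c_\eta^2\hat\Delta_\eta\,\overline{S_{\kappa,\eta}}\,
c_\kappa^2\Delta_\kappa ,
\]
and the structure constants of the Verlinde algebra are
\begin{equation}\label{verlinde}
N^\kappa_{\lambda,\mu}=\sum_{\eta\in\Lm}
\frac{S_{\lambda,\eta}\,S_{\mu,\eta}\,S^{-1}_{\eta,\kappa}}{S_{0,\eta}} .
\end{equation}
\end{theorem}

\begin{proof}
The formula for the inverse restates Eq. \eqref{orth}. Evaluating
$P_\lambda P_\mu\equiv\sum_\kappa N^\kappa_{\lambda,\mu}P_\kappa$ at $\be_\eta$ and dividing
by $c_\eta$ gives
$S_{\lambda,\eta}S_{\mu,\eta}/S_{0,\eta}=\sum_\kappa N^\kappa_{\lambda,\mu}S_{\kappa,\eta}$.
Multiplying on the right by $S^{-1}$ yields Eq. \eqref{verlinde}.
\end{proof}

By Theorem \ref{algebra:thm}, $\mathbb{E}$ is the joint spectrum of the truncated
Ruijsenaars operators. In \cite{DG} its points are labeled in a specific way, by
continuation in $p$ from the trigonometric spectrum found in \cite{die-vin}. Our labeling
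was arbitrary, so that choice is covered. The explicit spectrum at $p=0$ is needed only for
comparing $S$ with the Kac-Peterson and Macdonald $S$-matrices, for which we refer to
\cite[Section 5.5]{DG}.

\appendix

\section{Proof of Ruijsenaars' identity}\label{app}
For completeness we prove Lemma \ref{rui:lem}. The residue argument is not new: it stems
from \cite{rui}, and it can be found in the present form in \cite[Theorem 3.1]{gai-rou}.

A shift by a period in $\Omega$ multiplies $b(z)$ by a constant and $b(-z)$ by its
reciprocal. So $w$ is elliptic, with at most simple poles at $0$ and $1$ modulo $\Omega$.
We use induction on $N$, and we may assume that $0<r<N$, the other cases being trivial. The
function $G=F_r-F_{N-r}$ is symmetric. It is also odd, since passing from $I$ to its
complement gives $F_r(-x)=F_{N-r}(x)$.

Fix $x_2,\ldots,x_N$ with differences outside $\mathbb{Z}+\Omega$. As a function of $x_1$,
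$G$ is elliptic with at most simple poles at the points $x_j$ and $x_j\pm1$ $(j\geq2)$.
These are distinct modulo $\Omega$, because $2\notin\Omega$. By symmetry it suffices to
examine $j=2$.

Near $x_1=x_2$, the function $(x_1-x_2)G$ is holomorphic and antisymmetric in $x_1,x_2$. It
thus vanishes at $x_1=x_2$, and $G$ has no pole there.

At $x_1=x_2+1$, only the terms with $2\in I$ and $1\notin I$ can be singular. In such a
term, an index $k\geq3$ is coupled to $\{1,2\}$ by the factor $w(x_k-x_2)$ if $k\notin I$,
and by $w(x_1-x_k)=w(x_k-x_2)$ if $k\in I$. The residue of $G$ is therefore
\[
\Bigl(\operatorname*{Res}_{z=1}w(z)\Bigr)\,
\bigl(F_{r-1}-F_{N-r-1}\bigr)(x_3,\ldots,x_N)\,\prod_{k\geq3}w(x_k-x_2),
\]
which is zero by the induction hypothesis. As $G$ is odd, it has no pole at $x_1=x_2-1$
either.

By Liouville's theorem, $G$ does not depend on $x_1$. Being symmetric it is constant, and
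being odd it is zero. \qed

\end{document}
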